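\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eb}{{\bar e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_N}
\newcommand{\nn}[1]{\|#1\|_N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of State Evolution for\\ Graph-based Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbelot and Berthier established state evolution for approximate message passing (AMP) iterations indexed by a graph, with non-separable pseudo-Lipschitz non-linearities. We give a short proof under the same assumptions. We sample the Gaussian limit first and then build the random matrices from it, overwriting one direction at a time in reverse chronological order. The proof does not condition on the trajectory, orthogonalizes no random vectors, and treats singular covariances like all others. We also settle a point left open in the original argument, which needs the Onsager coefficients to be consistent. Consistency is necessary and sufficient for state evolution. It holds for the empirical divergence whenever the covariances are non-singular. A counterexample shows that it can fail otherwise, so that it cannot be omitted from the statement.
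\end{abstract}

\tableofcontents

\section{Introduction}

An AMP algorithm alternates products by random matrices with non-linear maps, and subtracts a memory term, the Onsager correction. In high dimension its iterates behave like Gaussian vectors whose covariances follow a deterministic recursion, called \emph{state evolution} (SE) \cite{Bol14,BM11}. Gerbelot and Berthier \cite{GB} observed that symmetric, asymmetric and multi-layer AMP are instances of one iteration supported by a graph. Their main result, \cite[Theorem 1]{GB}, is the SE description of this iteration.

Their proof has several layers. The iteration is embedded in a symmetric one with matrix iterates. This is compared with an auxiliary iteration, which is analyzed by Gaussian conditioning as long as certain random Gram matrices are well conditioned. To enforce that property the non-linearities are randomly perturbed, and the perturbation is finally removed from both the algorithm and its SE.

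\paragraph{Contributions.}
Our first contribution is a proof that needs none of these layers. Let $Z$ be the Gaussian process predicted by SE. We construct matrices, with exactly the right law, for which $Z$ solves the AMP equations up to a vanishing error. The true iterates then stay close to $Z$ by continuity. The construction rests on one remark: overwriting a column of a Gaussian matrix with an independent Gaussian vector does not change its law. If the overwritings are performed \emph{from the last to the first}, then each direction is independent of the matrix to which it is applied. The law is therefore preserved whether or not the directions are orthogonal. This lets us take as directions fixed linear combinations of the messages, with coefficients read from the limiting covariance. A singular covariance only means that there are fewer directions. The whole argument is Section~\ref{sec:proof}. Its outside inputs are the Gaussian Poincar\'e inequality, Stein's lemma and the boundedness of the operator norm of a Gaussian matrix.

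Our second contribution concerns the statement. Theorem 1 of \cite{GB} is printed with the empirical divergence as Onsager coefficient. The proof given there treats the expected divergence, and passes to the empirical one by reference to \cite[Corollary 2]{BMN}. That corollary \emph{assumes} that the coefficient is consistent. We show that this gap cannot be closed in general: \emph{with the empirical divergence and no further hypothesis, the printed statement is false} (Proposition~\ref{prop:counter}). Our Theorem~\ref{thm:main} says that, under the assumptions of \cite{GB}, SE holds if and only if the coefficients are consistent. It thus contains the case of the expected divergence, which is the one proved in \cite{GB}, and every instance in which the printed statement is true. We also prove that the empirical divergence is consistent, with no added smoothness, when the SE covariances are non-singular (Proposition~\ref{prop:emp}).

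\paragraph{Related work.}
The conditioning method is due to Bolthausen \cite{Bol14} and was developed in \cite{BM11,JM13}. The auxiliary iteration and the perturbation argument used in \cite{GB} come from Berthier, Montanari and Nguyen \cite{BMN}.

The closest work, and the simplest earlier proof for non-separable functions that we know, is that of Reeves \cite{Ree25}. We take its outer scheme: evaluate the non-linearities on an exactly Gaussian process, show that this process nearly solves the recursion, and conclude by stability. Formula \eqref{eq:plant} below is an asymptotic form of the identity in \cite[Section 3.1]{Ree25}. Reeves extracts the Gaussian process from the matrix by a Gram--Schmidt procedure on random vectors, and must then compare the random coefficients with the Cholesky factor of the SE covariance. His error bounds are for one symmetric matrix, Lipschitz functions and a positive definite covariance. In that setting they are quantitative, and much stronger than ours. Our proof has no random coefficients to compare, and it reaches the setting of \cite{GB} without an embedding or a perturbation.

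Representing a Gaussian matrix by fresh Gaussian vectors along adaptively chosen directions is the principle of Lu's Householder Dice \cite{Lu21}, where the single overwriting \eqref{eq:rect} appears. It also underlies the decomposition of Li and Wei \cite{LW22}. Chen, Shen and Xu \cite{CSX26} build the matrix from the Gaussian vectors, as we do. These works use exactly orthonormal directions. The step that we have not seen elsewhere is to give up exact orthogonality, by means of the backward induction of Lemma~\ref{lem:plant}.

\paragraph{Outline of the paper.}
Section~\ref{sec:graph} recalls the iteration. Section~\ref{sec:se} states and proves the theorem. Section~\ref{sec:emp} applies it to the empirical Onsager term, with proofs in Appendix~\ref{app:emp}; nothing in Section~\ref{sec:se} depends on these. The standard facts that we use are stated in Appendix~\ref{app:facts}.

\paragraph{Notations.}
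With $N$ the total dimension defined below, we set $\ip{x}{y}=x^\top y/N$ and $\nn{x}=\|x\|_2/\sqrt N$ for vectors of any length. We write $x\simeq y$ if $\nn{x-y}\to0$ in probability, and for scalars if $x-y\to0$ in probability. \emph{Bounded} means that $\nn{x}$, or the absolute value of a scalar, is bounded in probability. A sequence of maps $F$ is \emph{uniformly pseudo-Lipschitz} if there are constants $L,k$, independent of the dimensions, such that
\[
\nn{F(x)-F(y)}\le L\,(1+\nn{x}+\nn{y})^k\,\nn{x-y},
\]
with an absolute value on the left when $F$ is scalar. For such maps, $x\simeq y$ with $y$ bounded implies $F(x)\simeq F(y)$. If two such vector-valued maps are bounded at $0$, their product $\ip{F}{F'}$ is again uniformly pseudo-Lipschitz.

\section{Graph-based AMP iterations}\label{sec:graph}

Let $(V,E)$ be a finite directed graph, possibly with loops, that contains the reverse $\eb=(w,v)$ of each of its edges $e=(v,w)$. Each vertex $v$ has a dimension $n_v$, and $N=\sum_{(v,w)\in E}n_w$. An edge $e=(v,w)$ carries:
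\begin{itemize}[itemsep=0pt]
\item a block $x_e\in\R^{n_w}$ of the state $x=(x_e)_{e\in E}\in\R^N$;
\item a matrix $A_e\in\R^{n_w\times n_v}$, with $A_\eb=A_e^\top$;
\item deterministic non-linearities $f_e^t:\R^N\to\R^{n_v}$, $t\ge0$, that depend only on the blocks of the edges ending at $v$.
\end{itemize}

\paragraph{Iteration.}
From a deterministic $x^0$, and with $m_e^{-1}=0$, define
\begin{equation}\label{eq:amp}
x_e^{t+1}=A_em_e^t-b_e^t\,m_\eb^{t-1},\qquad m_e^t=f_e^t(x^t).
\end{equation}
The Onsager coefficients $b_e^t$ may be any bounded real functions of the matrices. The choice printed in \cite{GB} is the \emph{empirical} one,
\begin{equation}\label{eq:empirical}
b_e^t=D_e^t(x^t),\qquad D_e^t=\frac1N\Tr\frac{\partial f_e^t}{\partial x_\eb}.
\end{equation}
It presupposes that $f_e^t$ is almost surely differentiable in $x_\eb$ at the iterate.

\section{State evolution for graph-based AMP iterations}\label{sec:se}

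\subsection{Main theorem}

\paragraph{Assumptions.}
These are the assumptions of \cite{GB}. They hold for all edges and times, and all limits are finite.
\begin{enumerate}[label=\textbf{(A\arabic*)},itemsep=0pt]
\item Apart from the constraints $A_\eb=A_e^\top$, the entries of the matrices are independent centered Gaussians. Their variance is $2/N$ on the diagonal of a loop matrix and $1/N$ elsewhere.
\item $n_v\to\infty$ and $n_v/N\to\delta_v\in[0,1]$.
\item $f_e^t$ is uniformly pseudo-Lipschitz.
\item $\nn{x_e^0}$ converges.
\item $\nn{f_e^0(x^0)}$ converges.
\item For $t\ge1$, $\E\ip{f_e^0(x^0)}{f_e^t(Y)}$ converges whenever the blocks $Y_{e'}\sim\mathbf N(0,a_{e'}I)$ are independent, with fixed $a_{e'}\ge0$.
\item For $s,t\ge1$, $\E\ip{f_e^s(Y)}{f_e^t(Y')}$ converges whenever the pairs $(Y_{e'},Y'_{e'})\sim\mathbf N(0,S_{e'}\otimes I)$ are independent, with fixed positive definite $2\times2$ matrices $S_{e'}$.
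\end{enumerate}

\paragraph{Remarks on the assumptions.}
In (A3) norms are normalized by $N$, as the embedding in \cite{GB} requires; normalizing by $n_v$ gives the same class when $\delta_v>0$. Taking $s=t$ and $S_{e'}=I$ in (A7) shows that $\E f_e^t(Y)$ is bounded, hence so is $f_e^t(0)$. For $t=0$ this follows from (A4) and (A5). Assumption (A7) extends to singular $S_{e'}$, because adding independent Gaussian noise of variance $\varepsilon^2$ to $Y$ and $Y'$ changes the expectation by $O(\varepsilon)$, uniformly in $N$. Finally, the iterates and the coefficients \eqref{eq:empirical} are bounded. This follows by induction from Lemma~\ref{lem:facts}(a) and $|D_e^t(x)|\le L(1+2\nn x)^k$.

\begin{definition}[State evolution iterates]
Let $Z^0=x^0$. Independently for each $e=(v,w)$, let $Z_e^1,Z_e^2,\dots\in\R^{n_w}$ be centered and jointly Gaussian with $\E[Z_e^r(Z_e^s)^\top]=\kappa_e^{r,s}I$, where, recursively,
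\[
\kappa_e^{r+1,s+1}=\lim_{N\to\infty}\E\ip{M_e^r}{M_e^s},\qquad M_e^t=f_e^t(Z^t),\qquad r,s,t\ge0 .
\]
Set $M_e^{-1}=0$. The \emph{expected Onsager coefficient} is $\beta_e^t=\E D_e^t(Z^t)$ if $t\ge1$ and $\kappa_\eb^{t,t}>0$, and $\beta_e^t=0$ otherwise.
\end{definition}

When $\kappa_\eb^{t,t}>0$, the block $Z_\eb^t$ has a density and is independent of the other blocks. So $\beta_e^t$ is well defined by Rademacher's theorem, and it is bounded.

\begin{theorem}\label{thm:main}
Assume (A1)--(A7) and fix $T\ge1$. The iterates \eqref{eq:amp} satisfy
\begin{equation}\label{eq:SE}\tag{SE}
\Phi(x^0,\dots,x^T)\simeq\E\,\Phi(Z^0,\dots,Z^T)\quad\text{for every uniformly pseudo-Lipschitz }\Phi:\R^{(T+1)N}\to\R
\end{equation}
if and only if the Onsager coefficients are consistent, in the sense that
\begin{equation}\label{eq:C}\tag{C}
b_e^t\simeq\beta_e^t\quad\text{for all $e\in E$ and $1\le t<T$ such that }\kappa_\eb^{t,t}>0 .
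\end{equation}
In particular, \eqref{eq:SE} holds for $b_e^t=\beta_e^t$.
\end{theorem}

\subsection{Construction of the matrices from the state evolution}\label{sec:proof}

The first lemma does not involve the algorithm. It produces matrices whose action on some adaptively chosen directions is prescribed.

\begin{lemma}\label{lem:plant}
Fix edges $e_k=(v_k,w_k)$, $1\le k\le K$, repetitions allowed. Let $g_k\in\R^{n_{w_k}}$ be independent standard Gaussian vectors, and let $u_k\in\R^{n_{v_k}}$ be a function of $g_1,\dots,g_{k-1}$. Suppose that $\ip{u_j}{u_l}\simeq\mathbf 1_{j=l}$ whenever $e_j=e_l$. Then, on an extension of the probability space, there are matrices satisfying (A1) such that, for every $l$,
\begin{equation}\label{eq:plant}
A_{e_l}u_l\simeq g_l+\sum_{j:\,e_j=\eb_l}\ip{g_j}{u_l}\,u_j .
\end{equation}
\end{lemma}

\begin{proof}
Replace $u_k$ by $u_k/\nn{u_k}$, or by a fixed vector of norm one if $u_k=0$. This affects neither the hypotheses nor the conclusion. As $g_l$ is independent of $u_1,\dots,u_l$, we then have, whenever the lengths agree,
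\begin{equation}\label{eq:fresh}
\ip{g_l}{u_j}\simeq0\qquad\text{for } j\le l,
\end{equation}
since this variable has law $\mathbf N(0,1/N)$.

\emph{One overwriting.} Given an edge $e$, a vector $u$ with $\nn u=1$ and a vector $g$, put $P=I-uu^\top/N$. To \emph{overwrite} a family of matrices with $(e,u,g)$ is to replace $A_e$ by
\begin{align}
&A_eP+\tfrac1N\,gu^\top&&\text{if }e\ne\eb,\label{eq:rect}\\
&PA_eP+\tfrac1N\big(gu^\top+ug^\top-(2-\sqrt2)\ip gu\,uu^\top\big)&&\text{if }e=\eb,\label{eq:loop}
\end{align}
and $A_\eb$ by the transpose of the result. If $u$ is deterministic and $g$ is standard Gaussian and independent of the family, this preserves the law (A1). Indeed, by rotation invariance we may assume that $u/\sqrt N$ is the first basis vector. Then \eqref{eq:rect} replaces the first column by $g/\sqrt N$. Likewise \eqref{eq:loop} replaces the first row and column by $g/\sqrt N$, with the diagonal entry multiplied by $\sqrt2$.

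\emph{The law.} Let $A^{K+1}$ be a family with law (A1), independent of all the $g_k$. For $k=K,\dots,1$, obtain $A^k$ by overwriting $A^{k+1}$ with $(e_k,u_k,g_k)$. We claim that $A^k$ has law (A1) and is independent of $(g_1,\dots,g_{k-1})$. If this holds for $k+1$, then $A^{k+1}$, $g_k$ and $(g_1,\dots,g_{k-1})$ are mutually independent. Fixing the last of these fixes $u_k$, and $A^k$ then has law (A1) whatever the fixed value. This proves the claim. In particular, all these matrices have bounded operator norms.

\emph{The action.} Fix $l$ and write $e=e_l$. We show for $k=l,\dots,1$ that
\begin{equation}\label{eq:back}
A_e^ku_l\simeq g_l+\sum_{k\le j<l:\ e_j=\eb}\ip{g_j}{u_l}\,u_j .
\end{equation}
For $k=l$, the left side is $g_l$ in case \eqref{eq:rect}, and $g_l+(\sqrt2-1)\ip{g_l}{u_l}u_l\simeq g_l$ in case \eqref{eq:loop}. Now let $k<l$ and suppose that \eqref{eq:back} holds for $y=A_e^{k+1}u_l$. Step $k$ modifies $A_e$ in at most two ways, both of which occur for a loop.
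\begin{itemize}[itemsep=0pt]
\item If $e_k=e$, it multiplies by $P$ on the right and adds terms ending in $u_k^\top$. The effect on $u_l$ is negligible, because $\ip{u_k}{u_l}\simeq0$.
\item If $e_k=\eb$, it multiplies by $P$ on the left and adds $u_kg_k^\top/N$. By \eqref{eq:fresh} and the hypothesis, $u_k$ is asymptotically orthogonal to every vector in the expression \eqref{eq:back} of $y$. So $Py\simeq y$, and the only effect is to add $\ip{g_k}{u_l}u_k$.
\end{itemize}
This proves \eqref{eq:back}. Take $A=A^1$. The terms $j\ge l$ in \eqref{eq:plant} are negligible by \eqref{eq:fresh}.
\end{proof}

The second lemma does not involve the matrices. It finds the vectors $g$ and $u$ in the state evolution.

\begin{lemma}\label{lem:fields}
For each edge $e$ there are a set $I_e\subset\{1,\dots,T\}$ and constants $\lambda_e^{t,s}$, both independent of $N$, and random vectors $g_e^s,u_e^s$ for $s\in I_e$, with the following properties.
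\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The $g_e^s$ are independent standard Gaussian vectors, and $u_e^s$ is a function of the $g_{e'}^r$ with $r<s$.
\item $\ip{u_e^r}{u_e^s}\simeq\mathbf 1_{r=s}$.
\item $Z_e^t=\sum_s\lambda_e^{t,s}g_e^s$ and $M_e^{t-1}\simeq\sum_s\lambda_e^{t,s}u_e^s$ for $1\le t\le T$.
\item $\ip{g_\eb^s}{M_e^t}\simeq\beta_e^t\lambda_\eb^{t,s}$ for $0\le t<T$, where $\lambda_\eb^{0,s}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\R^T$ let $Z_e[a]=\sum_ra_rZ_e^r$ and $M_e[a]=\sum_ra_rM_e^{r-1}$, and let $\kappa_e=(\kappa_e^{r,s})_{1\le r,s\le T}$. By the definition of SE and by concentration (Lemma~\ref{lem:facts}(b)),
\begin{equation}\label{eq:isom}
\E\big[Z_e[a]Z_e[a']^\top\big]=(a^\top\kappa_ea')\,I,\qquad \ip{M_e[a]}{M_e[a']}\simeq a^\top\kappa_ea' .
\end{equation}
Apply Gram--Schmidt to the canonical basis $\epsilon_1,\dots,\epsilon_T$ of $\R^T$ for the form $\kappa_e$, skipping the residuals of length zero. This gives $\kappa_e$-orthonormal vectors $c_e^s$, $s\in I_e$, with $c_e^s$ supported on $\{1,\dots,s\}$. The numbers $\lambda_e^{t,s}=\epsilon_t^\top\kappa_ec_e^s$ vanish for $s>t$, and $\epsilon_t-\sum_s\lambda_e^{t,s}c_e^s$ has $\kappa_e$-length zero. Set
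\[
g_e^s=Z_e[c_e^s],\qquad u_e^s=M_e[c_e^s].
\]
Then (b), (c) and the first half of (a) follow from \eqref{eq:isom}. For the second half, $u_e^s$ depends only on $Z^1,\dots,Z^{s-1}$, which by (c) are combinations of the $g_{e'}^r$ with $r<s$.

By concentration, it suffices to prove (d) in expectation. If $t=0$ or $\kappa_\eb^{t,t}=0$, then $M_e^t$ is independent of $g_\eb^s$ and both sides vanish. Otherwise $g_\eb^s-(\lambda_\eb^{t,s}/\kappa_\eb^{t,t})Z_\eb^t$ is centered and independent of $Z^t$, while Stein's lemma gives $\E\ip{Z_\eb^t}{M_e^t}=\kappa_\eb^{t,t}\beta_e^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the triples $(e,u_e^s,g_e^s)$ by non-decreasing $s$. By (a) and (b), Lemma~\ref{lem:plant} applies to this list. Since \eqref{eq:SE} and \eqref{eq:C} depend only on the law of the matrices, we may run the algorithm with the matrices it provides. For $0\le t<T$, multiply \eqref{eq:plant} for $u_e^s$ by $\lambda_e^{t+1,s}$ and sum over $s$. Using (c), then (d), then (c) again,
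\begin{equation}\label{eq:approx}
A_eM_e^t\simeq Z_e^{t+1}+\sum_{s\in I_\eb}\ip{g_\eb^s}{M_e^t}\,u_\eb^s
\simeq Z_e^{t+1}+\beta_e^t\sum_{s\in I_\eb}\lambda_\eb^{t,s}u_\eb^s
\simeq Z_e^{t+1}+\beta_e^tM_\eb^{t-1}.
\end{equation}
So $Z$ solves the AMP equations up to a vanishing error.

Suppose that $x^s\simeq Z^s$ for all $s\le t$, as is the case for $t=0$. Then $m_e^s\simeq M_e^s$ for $s\le t$ by (A3). As $\|A_e\|_{\rm op}$ and $b_e^t$ are bounded, \eqref{eq:amp} and \eqref{eq:approx} give
\begin{equation}\label{eq:step}
x_e^{t+1}\simeq Z_e^{t+1}-(b_e^t-\beta_e^t)\,M_\eb^{t-1}.
\end{equation}
The last term is zero for $t=0$, and $\nn{M_\eb^{t-1}}^2\simeq\kappa_\eb^{t,t}$ for $t\ge1$. So it is negligible under \eqref{eq:C}. By induction $x^t\simeq Z^t$ for all $t\le T$, and therefore
\[
\Phi(x^0,\dots,x^T)\simeq\Phi(Z^0,\dots,Z^T)\simeq\E\,\Phi(Z^0,\dots,Z^T).
\]

Conversely, let $t$ be the first time at which \eqref{eq:C} fails, say at the edge $e$. Then \eqref{eq:step} holds at time $t$. For $\Phi(x)=\ip{x_e^{t+1}}{f_\eb^{t-1}(x^{t-1})}$ it gives $\Phi(x)\simeq\E\Phi(Z)-(b_e^t-\beta_e^t)\kappa_\eb^{t,t}$, so \eqref{eq:SE} fails.
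\end{proof}

\subsection{Extension to matrix-valued variables}

In \cite[Section 3.3]{GB} the block $x_e$ has a fixed number $q_e=q_\eb$ of columns, the $\kappa_e^{r,s}$ and $b_e^t$ are $q_e\times q_e$ matrices, and the correction is $m_\eb^{t-1}(b_e^t)^\top$. The same proof applies. Let $\beta_e^0=0$ and $\beta_e^t=N^{-1}\E[(M_e^t)^\top Z_\eb^t]\,(\kappa_\eb^{t,t})^+$, where $+$ denotes the pseudo-inverse. By Stein's lemma this is the expected Onsager matrix when $\kappa_\eb^{t,t}$ is invertible. In all cases, Gaussian regression on $Z_\eb^t$ gives
\[
N^{-1}\E\big[(Z_\eb^s)^\top M_e^t\big]=\kappa_\eb^{s,t}(\beta_e^t)^\top,
\]
which yields the analogue of Lemma~\ref{lem:fields}(d). Run Gram--Schmidt over the pairs (time, column), ordered by time. Lemma~\ref{lem:plant} is unchanged, and \eqref{eq:approx} becomes $A_eM_e^t\simeq Z_e^{t+1}+M_\eb^{t-1}(\beta_e^t)^\top$. Hence \eqref{eq:SE} holds whenever $(b_e^t-\beta_e^t)\kappa_\eb^{t,t}\simeq0$ for all $e$ and $1\le t<T$.

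\section{Application to the empirical Onsager term}\label{sec:emp}

We return to vector iterates and ask when the choice \eqref{eq:empirical} satisfies \eqref{eq:C}.

\begin{proposition}\label{prop:emp}
Assume (A1)--(A7) and use the coefficients \eqref{eq:empirical}. Suppose that, for each $e\in E$ and $1\le t<T$, at least one of the following holds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\kappa_\eb^{t,t}=0$;
\item $D_e^t$ is uniformly pseudo-Lipschitz;
\item the matrix $(\kappa_\eb^{r,s})_{1\le r,s\le t}$ is invertible.
\end{enumerate}
Then \eqref{eq:C} and \eqref{eq:SE} hold.
\end{proposition}

Condition (ii) was noted in \cite{BMN}. Condition (iii) asks for no regularity of the divergence. Some condition is needed, as the next result shows.

\begin{proposition}\label{prop:counter}
On the graph made of one loop, there are $C^\infty$, uniformly Lipschitz non-linearities satisfying (A1)--(A7), with $\kappa^{r,s}=1$ for all $r,s$, such that the iteration \eqref{eq:amp}--\eqref{eq:empirical} violates \eqref{eq:SE} for $T=3$.
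\end{proposition}

In this example $x^2$ receives almost no new randomness. A tiny fluctuation of $b^1$ can then steer it into a set of very small Gaussian measure, on which the divergence of $f^2$ is atypical.

\section{Perspectives}

Our argument gives no rate, since (A5)--(A7) provide none, and it keeps $T$ fixed. Finite-size bounds are available in \cite{Ree25} for non-singular covariances. It would be interesting to know whether overwriting gives bounds that do not depend on the smallest eigenvalue of the covariance. Lemma~\ref{lem:plant} uses the Gaussian law through the invariance of a single overwriting, and one may also ask for an analogue for rotationally invariant matrices.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{BM11} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
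\bibitem{BZ21} P.~C. Bellec and C.-H. Zhang. Second order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021. arXiv:1811.04121.
\bibitem{BMN} R.~Berthier, A.~Montanari and P.-M. Nguyen. State evolution for approximate message passing with non-separable functions. \emph{Inf. Inference} 9, 2020. arXiv:1708.03950.
\bibitem{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CSX26} Y.~Chen, Y.~Shen and X.~Xu. Approximate message passing with random initialization for phase retrieval. arXiv:2608.01654, 2026.
\bibitem{GB} C.~Gerbelot and R.~Berthier. Graph-based approximate message passing iterations. \emph{Inf. Inference} 12, 2023. We refer to the arXiv version, arXiv:2109.11905.
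\bibitem{JM13} A.~Javanmard and A.~Montanari. State evolution for general approximate message passing algorithms, with applications to spatial coupling. \emph{Inf. Inference} 2, 2013.
\bibitem{LW22} G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.
\bibitem{Lu21} Y.~M. Lu. Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. \emph{IEEE Trans. Inform. Theory} 67, 2021. arXiv:2101.07464.
\bibitem{Ree25} G.~Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782, 2025.
\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Proofs for the empirical Onsager term}\label{app:emp}

\subsection{Proof of Proposition~\ref{prop:emp}}

We use the matrices constructed in Section~\ref{sec:proof} and argue by induction on $t$. If \eqref{eq:C} holds before time $t$, then $x^s\simeq Z^s$ for $s\le t$ by \eqref{eq:step}. Fix $e=(v,w)$. In case (i) there is nothing to prove. In case (ii), $D_e^t(x^t)\simeq D_e^t(Z^t)\simeq\beta_e^t$ by concentration. We now treat case (iii). This is the only place in the paper where we condition on the trajectory.

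\paragraph{The new randomness in $x_\eb^t$.}
Let $p$ be the component of $m_\eb^{t-1}$ orthogonal to $m_\eb^0,\dots,m_\eb^{t-2}$, and let $\rho=\nn p$. The Gram matrix of $m_\eb^0,\dots,m_\eb^{t-1}$ converges in probability to the invertible matrix in (iii). Hence $\rho\simeq\sigma$, where $\sigma=\lambda_\eb^{t,t}>0$, and we may work on the event $\rho>0$. Let $H\subset\R^{n_v}$ be the orthogonal complement of $\Span(m_e^0,\dots,m_e^{t-1})$, with orthogonal projector $\Pi$.

Reveal in chronological order all products $A_{e'}m_{e'}^s$ with $s\le t-1$ and $(e',s)\ne(\eb,t-1)$, and then $(I-\Pi)A_\eb p$. Each of these is linear in the matrices, with coefficients determined by the earlier ones. Let $\cF$ be the $\sigma$-algebra that they generate. For deterministic vectors,
\[
\E\big[(h^\top A_\eb\,p)(h'^\top A_\eb\,p')\big]=\tfrac1N\big[(h^\top h')(p^\top p')+\mathbf 1_{e=\eb}\,(h^\top p')(p^\top h')\big].
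\]
The revealed linear forms that involve $A_\eb$ are of the type $h'^\top A_\eb p'$ with $p'\perp p$ or $h'\perp H$. For a loop, moreover, $p$ and $p'$ are orthogonal to $H$. So the forms $h^\top A_\eb p$ with $h\in H$ are orthogonal to all the revealed ones, and their covariance is $\rho^2h^\top h'$. By Lemma~\ref{lem:facts}(e), $\xi=\Pi A_\eb p/\rho$ is, given $\cF$, a standard Gaussian vector of $H$. Furthermore
\[
x_\eb^t=\mu+\rho\,\xi,
\]
where $\mu$ and all the other blocks of $x^t$ are bounded and $\cF$-measurable.

\paragraph{Two evaluations of $\ip{\xi}{m_e^t}$.}
Given $\cF$, view $\Pi m_e^t$ as a function $F(\xi)$ from $H$ to $H$. Its divergence is $\rho\Tr(\Pi J)$, where $J=\partial f_e^t/\partial x_\eb$ is evaluated at $x^t$. As $I-\Pi$ has rank at most $t$, this differs from $\rho Nb_e^t$ by at most $\rho\,t\|J\|_{\rm op}$. By (A3), the conditional expectation of $\|F\|_2^2+\|\nabla F\|_F^2$ is $N$ times a bounded variable. Lemma~\ref{lem:facts}(d), divided by $N^2$, therefore gives
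\begin{equation}\label{eq:first}
\ip{\xi}{m_e^t}\simeq\rho\,b_e^t\simeq\sigma\,b_e^t .
\end{equation}
On the other hand, the $t$-th coordinate of $c_\eb^t$ is $1/\sigma$, so
\[
g_\eb^t\simeq\sum_{r\le t}(c_\eb^t)_r\,x_\eb^r=\nu+(\rho/\sigma)\,\xi\simeq\nu+\xi ,
\]
with $\nu$ bounded and $\cF$-measurable. We have $\ip\nu\xi\simeq0$ and $\nn{g_\eb^t}^2\simeq n_v/N\simeq\nn\xi^2$. Taking squared norms shows that $\nu\simeq0$, so $\xi\simeq g_\eb^t$. Lemma~\ref{lem:fields}(d) then gives $\ip\xi{m_e^t}\simeq\sigma\beta_e^t$. Comparing with \eqref{eq:first}, we obtain $b_e^t\simeq\beta_e^t$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

We drop the edge index. Fix $N$ and take $x^0=0$. Choose $a\in\R^N$ with $\nn a=1$ and with coordinates linearly independent over $\mathbb Q$. Let $f^t\equiv a$ for $t\notin\{1,2\}$, so that $x^1=Aa$. Write $C(x)=\frac1N\sum_i\cos x_i$.

\paragraph{A steering function.}
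By Kronecker's theorem the line $\R a$ is dense in the torus $(\R/2\pi\mathbb Z)^N$. So the open sets $\{x:C(x-\alpha a)>1/2\}$, $\alpha\in\R$, cover the torus, and finitely many values $\alpha_j$ suffice. Pick $0<\eta\le1/N$ with $\eta|\alpha_j|\le1/N$ for all $j$. There is then a Borel function $\theta_0:\R^N\to[-1/N,1/N]$ with $C((x-\theta_0(x)a)/\eta)>1/2$ for all $x$. Approximate $\theta_0$ in probability under the law of $x^1$. This gives a smooth, compactly supported $\theta:\R^N\to[-1/N,1/N]$ such that
\begin{equation}\label{eq:steer}
\Prob\Big(C\big((x^1-\theta(x^1)a)/\eta\big)>1/2\Big)\ge0.9 .
\end{equation}

\paragraph{The non-linearities.}
Let $\psi$ be a fixed smooth $1$-periodic function with $\psi'=1$ on $[0,1/2]$. With $\epsilon_1$ the first basis vector of $\R^N$ and $\tau>0$, set
\[
f^1(x)=a+\tau N\,\theta(x)\,\psi(x_1/\tau)\,\epsilon_1,\qquad f^2(x)=a+\eta\,\big(\sin(x_i/\eta)\big)_{i\le N}.
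\]
The map $f^2$ is $1$-Lipschitz, and $b^2=C(x^2/\eta)$.

Let $\tau\to0$ with $N$ fixed. Uniformly in $x$, we have $f^1(x)=a+O(\tau)$ and $D^1(x)=\theta(x)\psi'(x_1/\tau)+O(\tau)$. The Lipschitz constant of $f^1$ is at most $\sup|\psi'|+O(\tau)$. Since $x^1_1$ has a density, the event $\{x^1_1/\tau\in[0,1/2]+\mathbb Z\}$ has probability tending to $1/2$. On this event,
\[
x^2=Af^1(x^1)-b^1a=x^1-\theta(x^1)\,a+O\big(\tau(1+\|A\|_{\rm op})\big).
\]
By \eqref{eq:steer} we can therefore choose $\tau=\tau_N$ so small that
\[
\Prob(b^2\ge1/3)\ge1/3,\qquad \sup_x\nn{f^1(x)-a}\le1/N,\qquad \mathrm{Lip}(f^1)\le1+\sup|\psi'| .
\]

\paragraph{Conclusion.}
Every $f^t$ is uniformly Lipschitz and stays within $1/N$ of $a$ in the norm $\nn\cdot$. So (A1)--(A7) hold and $\kappa^{r,s}=1$ for all $r,s$. The Lipschitz test function $\Phi=\ip a{x^3}$ has $\E\Phi(Z)=0$. However,
\[
\ip a{x^3}=\ip a{Am^2}-b^2\ip a{m^1}\simeq\ip a{Aa}-b^2\simeq-b^2,
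\]
which does not tend to $0$ in probability. \qed

\section{Useful probability lemmas}\label{app:facts}

Only (a)--(c) are used for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:facts}
In (c)--(e), $W$ is a standard Gaussian vector of $\R^d$, and $F:\R^d\to\R^d$ is locally Lipschitz with polynomially bounded gradient.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Under (A1), $\|A_e\|_{\rm op}$ is bounded in probability.
\item If $\Phi$ is scalar and uniformly pseudo-Lipschitz, then $\Phi(Z^0,\dots,Z^T)\simeq\E\,\Phi(Z^0,\dots,Z^T)$.
\item (Stein's lemma.) $\E[W^\top F(W)]=\E[\dv F(W)]$.
\item (Second order Stein inequality.) $\E\big[(W^\top F(W)-\dv F(W))^2\big]\le\E\big[\|F(W)\|_2^2+\|\nabla F(W)\|_F^2\big]$.
\item Suppose that finitely many linear forms $\ell_1^\top W,\ell_2^\top W,\dots$ are revealed, each $\ell_i$ being a function of the earlier values. Given all the values, the projection of $W$ onto the orthogonal complement of the $\ell_i$ is a standard Gaussian vector of that subspace.
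\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is in \cite[Section 4.4]{Ver18}; note that $n_v,n_w\le N$. For (b), write $(Z^1,\dots,Z^T)$ as the image of a standard Gaussian vector by a linear map of bounded operator norm. We have $\|\nabla\Phi(z)\|_2\le L(1+2\nn z)^k/\sqrt N$, and the moments of $\nn{Z^t}$ are bounded. The Gaussian Poincar\'e inequality $\Var\varphi(W)\le\E\|\nabla\varphi(W)\|_2^2$ \cite[Theorem 3.20]{BLM} then gives $\Var\Phi(Z)=O(1/N)$. Item (c) is integration by parts. Item (d) follows from \cite[Theorem 2.1]{BZ21} and the Cauchy--Schwarz inequality. Item (e) follows by induction on the number of forms. Given the earlier values, the next form reveals at most one coordinate of the remaining standard Gaussian vector, along a fixed direction, and the orthogonal coordinates are independent of it.
\end{proof}

\end{document}
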